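# A short proof of Rognes' connectivity conjecture for fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Patzt and Wilson proved that the common basis complex of an $n$-dimensional vector space is $(2n-4)$-connected. We give a short, elementary proof that also determines the homotopy type. Fix a nonzero vector $v$. The poset of partial direct sum decompositions, a model for the complex, becomes contractible once we delete the frames in which every component of $v$ is nonzero. Putting back such a frame adds $(n-1)!$ spheres of dimension $2n-3$.

## 1. Introduction

Let $F$ be a field and $V=F^n$. Rognes' *common basis complex* $\mathrm{CB}_n(F)$ has as vertices the proper nonzero subspaces of $V$. A set of vertices is a simplex if there is a basis of $V$ such that each vertex in the set is spanned by part of that basis. Rognes [R, Conjecture 12.3] conjectured that the analogous complex is $(2n-4)$-connected over every local ring and every Euclidean domain. The case of fields is the main theorem of Miller, Patzt and Wilson [MPW]. We prove it in the following sharper form.

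Let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$ under refinement, with the finest and coarsest partitions removed.

**Theorem.** *Let $F$ be any field, let $n\ge2$, and fix $0\neq v\in V$. Then*
$$\mathrm{CB}_n(F)\;\simeq\;\bigvee_{\{v_1,\dots,v_n\}}\Sigma^n\,\Pi_n ,$$
*where the wedge is over the unordered bases of $V$ with $v_1+\dots+v_n=v$. Each summand is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $2n-3$. In particular, $\mathrm{CB}_n(F)$ is $(2n-4)$-connected.*

For $n\le 1$ the connectivity statement is vacuous.

### Previous proofs

I know of three proofs of the connectivity statement. Write $T$ for the Tits building of $V$.

1. Miller, Patzt and Wilson [MPW], building on Galatius, Kupers and Randal-Williams [GKRW], compare split and non-split higher Tits buildings. They then use iterated bar constructions to transfer the connectivity of $T*T$ to $\mathrm{CB}_n(F)$. The fundamental group needs a separate argument.

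2. Brück, Piterman and Welker [BPW] showed that $\mathrm{CB}_n(F)$ is homotopy equivalent to the poset of partial decompositions of $V$. For *finite* $F$, unpublished work of Hanlon, Hersh and Shareshian [HHS] shows that this poset is Cohen–Macaulay of dimension $2n-3$, and computes its homology representation.

3. Piterman, Shareshian and Welker [PSW] treat all spherical buildings. Using Serre's results on convexity and complete reducibility, they identify a poset of ordered partial decompositions with $T*T$ up to homotopy. A poset fibre theorem then splits off the unordered poset as a wedge summand, and the Solomon–Tits theorem gives the connectivity.

These works contain further results that are not reproved here. Rognes' conjecture is now known to fail for some Euclidean domains [BMP].

### What is new

Both earlier proofs for arbitrary fields pass through $T*T$. Ours is direct. Its one new ingredient is Lemma 2, an explicit contraction, from which the wedge formula follows by attaching cones. It uses no buildings, Solomon–Tits theorem, common bases for pairs of flags, ordered decompositions, bar constructions or homology.

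Lemmas 1 and 3 are known. We include short proofs, so that the argument depends only on linear algebra and the three general facts below. The idea of deleting the complements of a fixed lattice element comes from the homotopy complementation formula of Björner and Walker [BW].

### Three standard facts

We identify a poset with its order complex. The symbol $\Sigma$ denotes unreduced suspension, and $S^{-1}=\varnothing$.

**(A) Conical contraction** [Q, 1.3 and 1.5]. Let $P$ be a poset, $a\in P$, and $f\colon P\to P$ an order-preserving map. If $x\le f(x)\ge a$ for all $x$, or if $x\ge f(x)\le a$ for all $x$, then $P$ is contractible. In particular, $P$ is contractible if each $x$ has a least upper bound with $a$ in $P$.

**(B) Attaching cones.** Let $Q\subseteq P$ be a contractible subposet such that the elements of $P\setminus Q$ are pairwise incomparable. Then
$$P\simeq\bigvee_{x\in P\setminus Q}\Sigma\,(Q_{<x}*Q_{>x}).$$
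Indeed, $P$ is obtained from $Q$ by attaching a cone on each link $Q_{<x}*Q_{>x}$, and we may collapse $Q$ to a point.

**(C) Nerve theorem** [B, Theorem 10.6]. If a simplicial complex is covered by subcomplexes whose finite intersections are all empty or contractible, then it is homotopy equivalent to the nerve of the cover.

## 2. Partial decompositions

From now on $n\ge2$. A *partial decomposition* is a set $\sigma$ of nonzero subspaces of $V$, called *blocks*, whose sum $\langle\sigma\rangle$ is direct. Write $\sigma\le\tau$ if every block of $\sigma$ lies in a block of $\tau$. Let $D$ be the poset of partial decompositions other than $\varnothing$ and $\{V\}$.

**Lemma 1** ([BPW]). $\mathrm{CB}_n(F)\simeq D$.

*Proof.* For a basis $b$ of $V$, let $S_b$ be the finite set of proper nonzero subspaces spanned by subsets of $b$. For a set $S$ of subspaces, let $D(S)\subseteq D$ consist of the elements with all blocks in $S$.

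By definition, $\mathrm{CB}_n(F)$ is covered by the full simplices on the sets $S_b$. The order complex of $D$ is covered by those of the $D(S_b)$. To see this, take a chain $\sigma_0<\dots<\sigma_p$. Choose bases of the blocks of $\sigma_0$, extend the vectors chosen to bases of the blocks of $\sigma_1$, and so on, and finally extend to a basis of $V$.

Given bases $b_1,\dots,b_r$, put $S=S_{b_1}\cap\dots\cap S_{b_r}$. The corresponding intersections in the two covers are the full simplex on $S$ and $D(S)$. Both are empty if $S=\varnothing$. By (C), it suffices to show that $D(S)$ is contractible otherwise, since the two covers then have the same nerve.

Choose a minimal $A\in S$ and let $\tau\in D(S)$. Since $S\cup\{0\}$ is closed under intersection, either $A$ lies in a block of $\tau$, or $A$ meets every block in $0$. In the second case $\tau\cup\{A\}$ is a partial decomposition, because its members are spanned by disjoint subsets of $b_1$. So $\tau$ and $\{A\}$ have a least upper bound in $D(S)$, namely $\tau$ or $\tau\cup\{A\}$. Apply (A). ∎

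## 3. The contraction

A vector $w\in\langle\sigma\rangle$ has a component in each block of $\sigma$. Say that $w$ *involves* a block if that component is nonzero. If $\sigma\le\tau$, the component of $w$ in a block $C$ of $\tau$ is the sum of its components in the blocks of $\sigma$ inside $C$. Hence
$$w\text{ involves }C\iff w\text{ involves some block of }\sigma\text{ inside }C. \tag{1}$$

For a partial decomposition $\sigma$ and a vector $w\ne0$, define $\sigma\vee w$ as follows:

- if $w\notin\langle\sigma\rangle$, add the line $\langle w\rangle$ as a new block;
- if $w\in\langle\sigma\rangle$, replace the blocks that $w$ involves by their sum.

This is the least upper bound of $\sigma$ and $\{\langle w\rangle\}$ among all partial decompositions. In the first case this is clear. In the second, if $\tau\ge\sigma$ has a block $C$ containing $w$, then by (1) every block of $\sigma$ that $w$ involves lies in $C$.

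Now fix $v\neq0$. Call $\sigma$ **generic** if it spans $V$ and $v$ involves every block. For example, $\{V\}$ is generic. Let $N\subseteq D$ be the subposet of non-generic elements.

**Lemma 2.** *Let $\sigma$ be generic with fewer than $n$ blocks; we allow $\sigma=\{V\}$. Then $N_{<\sigma}=\{\tau\in N:\tau<\sigma\}$ is contractible.*

*Proof.* Some block $A$ of $\sigma$ has dimension at least $2$. Let $w\ne0$ be the component of $v$ in $A$. Then $\{\langle w\rangle\}\in N_{<\sigma}$, and $\tau\vee w\le\sigma$ for every $\tau\in N_{<\sigma}$. By (A), it suffices to show that $\tau\vee w$ is not generic, for then it lies in $N_{<\sigma}$.

Suppose that $\tau\vee w$ is generic. Its blocks inside $A$ then span $A$, and the components of $v$ in these blocks are nonzero and sum to $w$. But $w$ lies in a single block of $\tau\vee w$. So there is only one block inside $A$, namely $A$ itself.

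Since $A$ is not a line, it was formed by merging the blocks of $\tau$ that $w$ involves. Hence $\tau$ spans $V$. In the merged blocks the components of $v$ are those of $w$, which are nonzero. The remaining blocks of $\tau$ are blocks of $\tau\vee w$, so $v$ involves them too. Thus $\tau$ is generic, a contradiction. ∎

## 4. Proof of the theorem

We need the classical homotopy type of the partition lattice. The proof below is the standard one by complementation [BW].

**Lemma 3.** *For $k\ge2$, the poset $\Pi_k$ is homotopy equivalent to a wedge of $(k-1)!$ spheres of dimension $k-3$.*

*Proof.* We have $\Pi_2=\varnothing=S^{-1}$. Let $k\ge3$. For $i<k$, let $x_i$ be the partition whose only non-singleton part is $\{i,k\}$, and put $Q=\Pi_k\setminus\{x_1,\dots,x_{k-1}\}$.

Splitting off $k$ as a singleton defines an order-preserving map $f\colon Q\to Q$ with
$$x\ge f(x)\le\{\{1,\dots,k-1\},\{k\}\}.$$
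So $Q$ is contractible by (A). Each $x_i$ is minimal in $\Pi_k$, and $Q_{>x_i}\cong\Pi_{k-1}$. By (B), $\Pi_k$ is homotopy equivalent to a wedge of $k-1$ copies of $\Sigma\Pi_{k-1}$. The claim follows by induction. ∎

**Proof of the Theorem.** Let $D_k$ consist of $N$ and the generic elements of $D$ with at most $k$ blocks, so that
$$N=D_1\subseteq D_2\subseteq\dots\subseteq D_n=D.$$
Lemma 2 with $\sigma=\{V\}$ shows that $D_1$ is contractible.

Let $\sigma$ be generic with $k\ge2$ blocks. Since $\sigma$ spans $V$, the elements of $D$ strictly above it arise by merging its blocks, and they form a copy of $\Pi_k$. They have fewer than $k$ blocks, and they are generic by (1). Likewise, a generic element strictly below $\sigma$ has more than $k$ blocks. Therefore the elements of $D_k\setminus D_{k-1}$ are pairwise incomparable, and the link of $\sigma$ in $D_{k-1}$ is
$$N_{<\sigma}*\Pi_k .$$

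If $k<n$, this link is contractible by Lemma 2. Applying (B) repeatedly, we find that $D_{n-1}$ is contractible.

If $k=n$, then $\sigma$ consists of $n$ lines. Taking the components of $v$ identifies these $\sigma$ with the unordered bases of $V$ with sum $v$. The poset $N_{<\sigma}$ consists of the proper nonempty subsets of $\sigma$, so it is a sphere $S^{n-2}$. By Lemma 1 and (B),
$$\mathrm{CB}_n(F)\simeq D\simeq\bigvee_\sigma\Sigma\,(S^{n-2}*\Pi_n)=\bigvee_\sigma\Sigma^n\Pi_n .$$
By Lemma 3, each summand is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n+(n-3)=2n-3$. ∎

## 5. Remarks

**The case $n=2$.** Here $D$ is the barycentric subdivision of the complete graph on the lines of $V$. The subposet $N$ is the spanning tree formed by the edges at $\langle v\rangle$. Each remaining edge contributes one circle.

**Division rings.** Commutativity of $F$ was never used, so the theorem holds over any division ring.

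**Finite fields.** The stabiliser $G_v$ of $v$ in $\mathrm{GL}_n(F)$ acts simply transitively on the ordered bases with sum $v$. For $F=\mathbb F_q$, the number of spheres is therefore
$$(n-1)!\,\frac{|G_v|}{n!}=\frac1n\,q^{\binom n2}\prod_{i=1}^{n-1}(q^i-1).$$
This agrees with the dimension of the representation found in [HHS], as reported in [BPW]. That number suggested the approach taken here.

**The stable Steinberg module.** The contractible subposet $D_{n-1}$ is $G_v$-invariant. So $\widetilde H_{2n-3}(D)\cong H_{2n-3}(D,D_{n-1})$ is, equivariantly, the direct sum of the top homology groups of the links $S^{n-2}*\Pi_n$. The group $G_v$ permutes these links transitively, with stabiliser the symmetric group $\mathfrak S_n$. The equivalence $\mathrm{CB}_n(F)\simeq D$ can be chosen $\mathrm{GL}_n(F)$-equivariant [BPW]. Hence Rognes' stable Steinberg module $\mathrm{St}^\infty_n(F)=\widetilde H_{2n-3}(\mathrm{CB}_n(F);\mathbb Z)$ satisfies
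$$\mathrm{St}^\infty_n(F)\big|_{G_v}\;\cong\;\operatorname{Ind}_{\mathfrak S_n}^{G_v}\bigl(\mathrm{sgn}\otimes\widetilde H_{n-3}(\Pi_n;\mathbb Z)\bigr).$$
With rational coefficients, closely related descriptions by Steinberg correlators occur in [CRR] and [KRS], and I claim no novelty for the rational form of this formula.
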